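\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{geometry}
\usepackage[onehalfspacing]{setspace}

\begin{document}

\title{The Least Budget Imbalance of Efficient Cost Sharing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $n$ users of a technology with convex cost $C$ choose their demands non cooperatively. Suitable cost shares make all Nash equilibria efficient, but they cannot also balance the budget unless $C$ is a polynomial. The \textit{ratio} of such a rule is the worst case of its budget imbalance divided by the efficient surplus. For the power cost $C(t)=t^{p}$ the best known ratio, due to Moulin (2010), vanishes as $n^{1-p}$. We show that the optimal ratio is exponentially small, and compute it.

1) Over the costs with a completely monotone second derivative, the optimal ratio without deficit is exactly $\frac{n-1}{2^{n-1}-1}$, for every $n$. 2) For $C(t)=t^{p}$, with $p>1$ not an integer, the optimal ratio is asymptotic to $2^{p-n}n^{1-p}(\log n)^{-p}/|\Gamma (2-p)|$, and ruling out deficits doubles it. 3) It is of order $1/n$ over costs of bounded elasticity, and asymptotic to $1/\log n$ over totally monotone costs.

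Our rules are explicit, participation is voluntary, and a larger demand never pays less. For power costs we also obtain an exactly balanced rule whose equilibria all collect the efficient surplus up to an exponentially small fraction, and the least imbalance of a strategyproof provision of a public good.
\end{abstract}

\section{Introduction and the punchline}

When a group shares a facility with increasing marginal cost, each member's demand raises the bill of all the others. The usual ways to divide this bill lead to an inefficient equilibrium, and the loss can be severe. With a quadratic cost and $n$ users, even the serial rule (\cite{MS}) guarantees only a fraction of about $2/\log n$ of the efficient surplus (\cite{M08}).

The textbook remedy is to make each user face the true marginal cost. Agent $i$ then pays the total cost $C(x_{N})$ of the total demand $x_{N}=\sum_{1}^{n}x_{j}$, less an amount $h_{i}(x_{-i})$ that she cannot influence. Equilibrium demands are now efficient, but the payments miss the cost by
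\begin{equation}
\Delta (x)=(n-1)C(x_{N})-\sum_{i=1}^{n}h_{i}(x_{-i})  \label{imb}
\end{equation}
An outside party must pocket or cover this residual, so the users do not keep the surplus they create.

\paragraph{The cheapest residual claimant}

Moulin (\cite{M10}) evaluates such a rule by the largest ratio of $|\Delta |$ to the efficient surplus. His \textit{residual*} rule has a ratio $O(n^{1-p})$ if $C(t)=t^{p}$, and at most $2/\log n$ if all derivatives of $C$ are non negative. Egozcue (\cite{Eg}) has just proved Moulin's conjectures on the fairness of this rule for power costs. He leaves unresolved the prior question of the optimal rule: how small can the ratio be?

This is a problem of approximation. By (\ref{imb}) we must approach the function $C(x_{N})$ by a sum of functions each of which ignores one variable. The error is measured in relative terms, over the entire positive orthant, and if a deficit is not acceptable it must have a constant sign.

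\paragraph{The punchlines}

The answer depends on the higher derivatives of the cost. Call $C$ \textit{alternating} if its derivatives are non negative up to some order and alternate in sign afterwards. All power costs are alternating. For every such cost that is not a polynomial, the optimal ratio decreases at the exponential rate $2^{-n}$.

We can be much more precise in two cases. If the alternation starts with the second derivative, the best guarantee without deficit is exactly $(n-1)/(2^{n-1}-1)$. For each power cost we find the optimal ratio up to a factor $1+o(1)$, with or without deficit.

The gain is already large in small groups. With twenty users and $C(t)=t^{3/2}$, the imbalance of the residual* rule can exceed $1.7\%$ of the efficient surplus. Ours stays below $0.004\%$.

\subsection{Overview of the results and examples}

Section 2 solves one example in a few lines. Section 3 sets up the model and gives the inequality behind all our lower bounds (Lemma 3.2).

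In Section 4 we define a rule of \textit{order} $m$ for each $m=2,\ldots ,n$. Its imbalance is proportional to an average of $m$-th differences of the cost, and the rule of order $n$ is the residual* one. For alternating costs we bound the average of order $m$ by the surplus divided by $\binom{n}{m}$ (Lemma 4.2), so the good orders lie near $n/2$. A binomial mixture of orders gives the exact guarantee of Theorem 4.1.

Section 5 determines the optimal ratio of power costs (Theorem 5.1), and applies it to a public good (Example 5.1). In Section 6 we return the residual to the users, at an exponentially small price in efficiency (Theorem 6.1). Section 7 treats two classes where the optimal rate is slower (Theorems 7.1 and 7.2). The table gives the worst case in each class.

\begin{center}
\begin{tabular}{lll}
\hline
Costs & Residual* rule & Optimal rule without deficit \\ \hline
$C^{\prime \prime }$ completely monotone & $n-1$ & $(n-1)/(2^{n-1}-1)$ \\
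$t^{p}$, $p$ not an integer & $n^{1-p}$, up to logarithms & $\sim 2^{p+1-n}n^{1-p}(\log n)^{-p}/|\Gamma (2-p)|$ \\
bounded elasticity & exponentially large & of order $1/n$ \\
totally monotone & $\sim 1/\log n$ & $\sim 1/\log n$ \\ \hline
\end{tabular}
\end{center}

Section 8 lists open questions, and the longer proofs are in Section 9.

\subsection{Related literature}

\paragraph{Efficient cost sharing}

The search for sharing rules with efficient equilibria goes back to Sen's work on cooperatives (\cite{Sen}). With heterogeneous agents, exact balance requires a polynomial technology of degree at most $n-1$ (\cite{BC}, \cite{M10}). The model, the ratio, its reduction to linear utilities and the two fairness tests below all come from \cite{M10}.

Egozcue (\cite{Eg}) writes a power cost as a mixture of exponentials, and reads the residual* charges as expectations over a number of arrivals. Our formula (\ref{lap}) is the same device, which we apply to differences of every order. He does not study the size of the imbalance.

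\paragraph{Redistribution in auctions}

Bailey (\cite{Ba}) and Cavallo (\cite{Ca}) rebate to each bidder a share of the Vickrey revenue that the others would generate alone. Our rule of order $2$ is their construction, with demands in place of bids. Guo and Conitzer (\cite{GC}) and Moulin (\cite{M09}) found the worst case optimal rebates for identical objects. Their binomial weights reappear in Theorem 4.1, and so does their constant $(n-1)/(2^{n-1}-1)$ for one object. Rebates that combine averages over the subgroups of each size appear in \cite{GN}. The optimality proofs in \cite{GC} and \cite{M09} use the linearity of the surplus in the order statistics of the bids, which is not available here.

\paragraph{Balanced Groves mechanisms}

A Groves mechanism for a public good can be balanced in the quadratic case (\cite{GL}), and under special conditions described in \cite{LM} and \cite{LT}. The alternating sum over the vertices of a cube is the standard test for this (\cite{Wa}). Lemma 3.2 is its quantitative form, familiar for two variables in approximation theory (\cite{RS}). Our contribution is to show that this simple bound is essentially attained.

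\section{Example 2.1}

The cost is $C(t)=t-1+e^{-t}$.

\textbf{Story:} \textit{Each agent sends a Poisson stream of daily repair requests, of which she chooses the intensity }$x_{i}$\textit{. The workshop they own handles one request a day for free, and any further request is outsourced at cost }$1$\textit{. How should they share the expected cost }$C(x_{N})$\textit{?}

We see in Lemma 3.1 that if $x$ is an equilibrium, the efficient surplus is at least $D(x_{N})$, where $D(t)=tC^{\prime }(t)-C(t)$, and can be as low as this. Here $D(t)=1-(1+t)e^{-t}$ is the probability of two or more requests.\smallskip

\textbf{Lemma 2.1} \textit{Fix }$n\geq 2$\textit{. There are functions }$h_{i}$\textit{ such that }$0\leq \Delta (x)\leq rD(x_{N})$\textit{ for all }$x$\textit{ if and only if }$r\geq \frac{n-1}{2^{n-1}-1}$.\smallskip

\textbf{Proof} Set $u_{i}=e^{-x_{i}}$. The probability that a positive and even number of agents send requests is
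\begin{equation*}
Q(x)=\frac{1}{2}+\frac{1}{2}\prod_{i}(2u_{i}-1)-\prod_{i}u_{i}
\end{equation*}
Clearly $0\leq Q(x)\leq D(x_{N})$. The coefficient of $\prod_{i}u_{i}=e^{-x_{N}}$ in $Q$ is $2^{n-1}-1$. So $C(x_{N})-Q(x)/(2^{n-1}-1)$ is a sum of terms each of which ignores a variable, and we can achieve $\Delta =(n-1)Q/(2^{n-1}-1)$.

Conversely, write $a1_{S}$ for the profile where the agents in $S$ demand $a$ and the others nothing. Each $h_{i}$ cancels in $\sum_{S}(-1)^{|S|}\Delta (a1_{S})$, so this sum is $(n-1)(1-e^{-a})^{n}$. The terms with $S$ empty or of odd size are at most $0$, and the other $2^{n-1}-1$ terms are at most $r$. Let $a$ go to infinity. $\blacksquare $\smallskip

With three agents the optimal rule charges $i$ her incremental cost $C(x_{N})-C(x_{j}+x_{k})$, and gives her back one third of the probability that $j$ and $k$ both send a request. In the same example the residual* rule has the imbalance $(n-1)\prod_{i}(u_{i}-1)$, so its ratio is $n-1$.

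\section{Residual rules: definition and general properties}

The set $N$ contains $n\geq 2$ agents. A \textit{cost} is a convex, weakly increasing and continuously differentiable function $C$ on $\mathbb{R}_{+}$ such that $C(0)=0$. The function $D(t)=tC^{\prime }(t)-C(t)$ is then non negative and weakly increasing. We write $x_{S}=\sum_{i\in S}x_{i}$.

Agent $i$'s utility $U_{i}$ is concave, continuous and weakly increasing on $\mathbb{R}_{+}$, with $U_{i}(0)=0$. Given the cost shares $y_{i}(x)$, her payoff in the demand game is $U_{i}(x_{i})-y_{i}(x)$. The \textit{efficient surplus} is $\mathcal{S}(U)=\sup_{x}\{\sum_{N}U_{i}(x_{i})-C(x_{N})\}$.\smallskip

\textbf{Definition 3.1} \textit{A residual rule charges }$y_{i}(x)=C(x_{N})-h_{i}(x_{-i})$\textit{, where the }$h_{i}$\textit{ are arbitrary real functions. Its imbalance }$\Delta (x)=\sum_{N}y_{i}(x)-C(x_{N})$\textit{ is given by (\ref{imb}). It has no deficit if }$\Delta \geq 0$\textit{. Its ratio is the least }$r\in \lbrack 0,\infty ]$\textit{ such that }$|\Delta (x)|\leq r\mathcal{S}(U)$\textit{ for all }$U$\textit{ and all Nash equilibria }$x$\textit{ at }$U$.

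\textit{We write }$\rho _{n}(C)$\textit{ for the infimum of the ratio over all residual rules, and }$\rho _{n}^{+}(C)$\textit{ for its infimum over those with no deficit.}\smallskip

\textbf{Definition 3.2} \textit{A rule is fair if it treats the agents symmetrically and satisfies Voluntary Participation, }$x_{i}=0\Rightarrow y_{i}(x)\leq 0$\textit{, and Ranking, }$x_{i}\leq x_{j}\Rightarrow y_{i}(x)\leq y_{j}(x)$.\smallskip

A residual rule is fair as soon as all the $h_{i}$ equal one symmetric and weakly increasing function $h$ such that $h(x_{-i})\geq C(x_{N\setminus i})$. Convex combinations of fair rules are fair. Our lower bounds hold for all residual rules, and fair rules achieve our upper bounds.\smallskip

\textbf{Lemma 3.1} (\cite{M10}) \textit{The Nash equilibria of a residual rule are the efficient profiles. Its ratio is the least }$r$\textit{ such that }$|\Delta (x)|\leq rD(x_{N})$\textit{ for all }$x\in \mathbb{R}_{+}^{N}$.\smallskip

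\textbf{Proof} By concavity, $x$ is an equilibrium if and only if
\begin{equation*}
U_{i}(\xi )\leq U_{i}(x_{i})+C^{\prime }(x_{N})(\xi -x_{i})\text{ for all }i\text{ and }\xi \geq 0
\end{equation*}
This is also the condition for efficiency. Taking $\xi =0$ and summing over $i$ gives $\mathcal{S}(U)\geq D(x_{N})$. Finally any $x$ is an equilibrium when all utilities are linear with slope $C^{\prime }(x_{N})$, and then $\mathcal{S}(U)=D(x_{N})$. $\blacksquare $

\subsection{The cube bound}

For $a>0$ we set
\begin{equation*}
A(a)=\sum_{k=0}^{n}(-1)^{k}\binom{n}{k}C(ka),\quad E_{0}(a)=\sum_{k\text{ even}}\binom{n}{k}D(ka),\quad E_{1}(a)=\sum_{k\text{ odd}}\binom{n}{k}D(ka)
\end{equation*}

\textbf{Lemma 3.2} \textit{A residual rule with finite ratio }$r$\textit{ satisfies }$(n-1)|A(a)|\leq r(E_{0}(a)+E_{1}(a))$\textit{. If it has no deficit, then }$(n-1)|A(a)|\leq r\max \{E_{0}(a),E_{1}(a)\}$.\smallskip

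\textbf{Proof} The function $h_{i}$ takes the same value at $a1_{S}$ and $a1_{S\cup i}$. Therefore $\sum_{S\subseteq N}(-1)^{|S|}\Delta (a1_{S})=(n-1)A(a)$. Bound each term by Lemma 3.1. If $\Delta \geq 0$, the sets of even size and those of odd size contribute with opposite signs. $\blacksquare $

\subsection{The pivotal rule}

The \textit{pivotal} rule $h(x_{-i})=C(x_{N\setminus i})$ charges incremental costs, and is fair. For a non empty set $M$ of agents and $z\in \mathbb{R}_{+}^{M}$, we write $\sigma (z)$ for its imbalance and $\tau (z)$ for the total of all demands but a largest one:
\begin{equation*}
\sigma (z)=\sum_{i\in M}(C(z_{M})-C(z_{M\setminus i}))-C(z_{M}),\qquad \tau (z)=z_{M}-\max_{i}z_{i}
\end{equation*}

\textbf{Lemma 3.3} $D(\tau (z))\leq \sigma (z)\leq D(z_{M})$.\smallskip

\textbf{Proof} Convexity gives $z_{i}C^{\prime }(\tau (z))\leq C(z_{M})-C(z_{M\setminus i})\leq z_{i}C^{\prime }(z_{M})$, because $z_{M\setminus i}\geq \tau (z)$. Summing the right hand inequalities gives the upper bound. If $z_{1}$ is a largest demand, then $\sigma (z)=\sum_{i\neq 1}(C(z_{M})-C(z_{M\setminus i}))-C(\tau (z))$, and the left hand inequalities give the lower bound. $\blacksquare $

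\section{Alternating costs}

\subsection{The rules of order $m$}

Fix a function $f$ on $\mathbb{R}_{+}$, a set $M$ of $\ell $ agents and $z\in \mathbb{R}_{+}^{M}$. For $S\subseteq M$ and $0\leq k\leq \ell $, define the difference of $f$ along $S$ and the average difference of order $k$:
\begin{equation*}
\delta _{S}f(z)=\sum_{T\subseteq S}(-1)^{|T|}f(z_{M\setminus T}),\qquad d_{k}f(z)=\binom{\ell }{k}^{-1}\sum_{|S|=k}\delta _{S}f(z)
\end{equation*}
Thus $d_{0}C$ is the total cost and $d_{1}C$ the average incremental cost. Sums over $k$ always stop at $\ell $.\smallskip

\textbf{Definition 4.1} \textit{For }$2\leq m\leq n$\textit{, the rule of order }$m$\textit{ is given by}
\begin{equation*}
h^{m}(x_{-i})=\frac{n-1}{n}\sum_{k=0}^{m-1}d_{k}C(x_{-i})
\end{equation*}
\textit{For a probability distribution }$w$\textit{ on }$\{2,\ldots ,n\}$\textit{, the }$w$\textit{-mixture is }$h^{w}=\sum_{m}w_{m}h^{m}$.\smallskip

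\textbf{Lemma 4.1} \textit{The imbalance of the }$w$\textit{-mixture is }$\Delta ^{w}(x)=(n-1)\sum_{m}w_{m}d_{m}C(x)$.\smallskip

\textbf{Proof} If $i\notin S$ we have $\delta _{S}C(x_{-i})=\delta _{S}C(x)-\delta _{S\cup i}C(x)$. Averaging over all such pairs with $|S|=k$ gives $\frac{1}{n}\sum_{i}d_{k}C(x_{-i})=d_{k}C(x)-d_{k+1}C(x)$. Summing over $k<m$ we get $\sum_{i}h^{m}(x_{-i})=(n-1)(C(x_{N})-d_{m}C(x))$. $\blacksquare $\smallskip

The rule of order $n$ is balanced whenever one demand is null: it is the residual* rule. At the other end, the identity $(n-1)d_{1}C(x_{-i})=\sigma (x_{-i})+C(x_{N\setminus i})$ gives
\begin{equation}
h^{2}(x_{-i})=C(x_{N\setminus i})+\frac{1}{n}\sigma (x_{-i})  \label{two}
\end{equation}

We also need derivatives. Fix $j\in M$ and set $f(t)=C^{\prime }(z_{j}+t)$. Whether or not $S$ contains $j$, we have $\partial _{j}\delta _{S}C(z)=\delta _{S\setminus j}f(z_{-j})$. Therefore
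\begin{equation}
\partial _{j}d_{k}C(z)=\frac{k}{\ell }d_{k-1}f(z_{-j})+\frac{\ell -k}{\ell }d_{k}f(z_{-j})  \label{der}
\end{equation}
where a term with a zero coefficient is omitted. Taking $\ell =n-1$ and summing over $k<m$ gives
\begin{equation}
\partial _{j}h^{m}(z)=\sum_{k=0}^{m-2}d_{k}f(z_{-j})+\frac{n-m}{n}d_{m-1}f(z_{-j})  \label{derh}
\end{equation}

\subsection{The size of the differences}

\textbf{Definition 4.2} \textit{Fix an integer }$\nu \geq 1$\textit{. A function }$f$\textit{, continuous on }$\mathbb{R}_{+}$\textit{ and smooth on }$(0,\infty )$\textit{, alternates from }$\nu $\textit{ if }$f^{(k)}\geq 0$\textit{ for }$0\leq k\leq \nu $\textit{ and }$(-1)^{k-\nu }f^{(k)}\geq 0$\textit{ for }$k\geq \nu $\textit{. A cost is alternating if it alternates from some }$\nu \geq 2$.\smallskip

For $p>1$ and $b\geq 0$, the cost $(b+t)^{p}-b^{p}$ alternates from $\lceil p\rceil $. A cost alternates from $2$ if and only if $C^{\prime \prime }$ is completely monotone. Examples are $t^{p}$ for $1<p\leq 2$, $t\log (1+t)$, the cost in Example 2.1, and their positive combinations. If $C$ alternates from $\nu \geq 2$, then $C^{\prime }(b+\cdot )$ alternates from $\nu -1$ for all $b\geq 0$.

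Bernstein's theorem (\cite{Wi}) says that a completely monotone function on $(0,\infty )$ is the Laplace transform of a non negative measure on $[0,\infty )$. So if $f$ alternates from $\nu $, we can write $f^{(\nu )}(t)=\int e^{-\lambda t}\mu (d\lambda )$. Given $z$, let $K_{\lambda }$ be the number of successes in $\ell $ independent trials, where trial $i$ succeeds with probability $1-e^{-\lambda z_{i}}$.\smallskip

\textbf{Lemma 4.2} \textit{Suppose that }$f$\textit{ alternates from }$\nu $\textit{, and fix }$z\in \mathbb{R}_{+}^{M}$\textit{ with }$|M|=\ell $.

\noindent $i)$ \textit{For }$k\leq \nu $\textit{ we have }$d_{k}f(z)\geq 0$\textit{. For }$k\geq \nu $\textit{, with the integrand extended by continuity at }$\lambda =0$,
\begin{equation}
\binom{\ell }{k}d_{k}f(z)=(-1)^{k-\nu }\int \lambda ^{-\nu }\Pr (K_{\lambda }=k)\,\mu (d\lambda )  \label{lap}
\end{equation}

\noindent $ii)$ $\sum_{k\geq \nu }\binom{\ell }{k}|d_{k}f(z)|\leq f(z_{M})$.

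\noindent $iii)$ \textit{If }$f=C$\textit{ is a cost, }$\nu \geq 2$\textit{ and }$\ell \geq 1$\textit{, then}
\begin{equation*}
\sum_{k\geq \nu }\binom{\ell }{k}|d_{k}C(z)|\leq \frac{D(z_{M})}{\nu -1}\quad \text{\textit{and}}\quad \sum_{k>\nu }\binom{\ell }{k}|d_{k}C(z)|\leq \frac{D(\tau (z))}{\nu -1}
\end{equation*}

\textbf{Proof} in Section 9.1.\smallskip

\textbf{Proposition 4.1} \textit{Suppose that the cost }$C$\textit{ alternates from }$\nu \geq 2$\textit{. If }$w_{n}\leq \frac{1}{n-1}$\textit{, or if }$n\leq \nu $\textit{, the }$w$\textit{-mixture is fair.}\smallskip

\textbf{Proof} Let $z$ be a profile for a set $M$ of $n-1$ agents. We check first that each $h^{m}$ increases weakly. In (\ref{derh}) the function $f$ alternates from $\nu -1\geq 1$, the coefficient of $d_{0}f$ is $1$, and the other coefficients lie in $[0,1]$. By Lemma 4.2 the differences of order below $\nu -1$ are non negative, and the absolute values of the others add up to at most $f(z_{M\setminus j})=d_{0}f(z_{-j})$. So $\partial _{j}h^{m}\geq 0$.

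Next set $\overline{w}_{k}=\sum_{m>k}w_{m}$. By (\ref{two}),
\begin{equation*}
n(h^{w}(z)-C(z_{M}))=\sigma (z)+\sum_{k=2}^{n-1}(n-1)\overline{w}_{k}d_{k}C(z)
\end{equation*}
Only the terms with $k>\nu $ can be negative, and there are none if $n\leq \nu $. Otherwise note that $(n-1)\overline{w}_{k}\leq \binom{n-1}{k}$: this is clear for $2\leq k\leq n-2$, and is our assumption for $k=n-1$. By Lemma 4.2 $iii)$ the negative terms total at most $D(\tau (z))$ in absolute value. This is at most $\sigma (z)$ by Lemma 3.3. $\blacksquare $

\subsection{The exact guarantee}

For $n\geq \nu $, let $B=B(n,\nu )$ be the sum of $\binom{n}{m}$ over $m=\nu ,\nu +2,\nu +4,\ldots $. The \textit{parity rule} is the mixture giving the weight $\binom{n}{m}/B$ to each of these orders. We have $B(n,2)=2^{n-1}-1$, and $B(n,\nu )\sim 2^{n-1}$ for fixed $\nu $.\smallskip

\textbf{Theorem 4.1} $i)$ \textit{If the cost }$C$\textit{ alternates from }$\nu $\textit{ and }$n\geq \nu \geq 2$\textit{, the parity rule is fair, has no deficit, and its ratio is at most }$\frac{n-1}{(\nu -1)B(n,\nu )}$.

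\noindent $ii)$ \textit{For every }$n\geq 2$\textit{, the maximum of }$\rho _{n}^{+}(C)$\textit{ over the costs with a completely monotone second derivative is }$\frac{n-1}{2^{n-1}-1}$.\smallskip

\textbf{Proof} If $n>\nu $ then $B\geq \binom{n}{\nu }\geq n$, so $w_{n}\leq \frac{1}{n}$. Hence Proposition 4.1 applies in all cases. By Lemma 4.1,
\begin{equation}
\Delta (x)=\frac{n-1}{B}\sum_{m=\nu ,\nu +2,\ldots }\binom{n}{m}d_{m}C(x)  \label{par}
\end{equation}
All terms are non negative by (\ref{lap}), and Lemma 4.2 $iii)$ bounds their sum. This proves $i)$, and the upper bound in $ii)$. By Lemma 2.1 the cost of Example 2.1 attains it. $\blacksquare $\smallskip

The bounded marginal cost of Example 2.1 is not essential. Adding $\varepsilon t^{2}$ keeps that cost in the class, and for fixed $a$ it hardly changes the cube argument when $\varepsilon $ is small.\smallskip

\textbf{Corollary} \textit{If an alternating cost is not a polynomial, then }$\rho _{n}(C)^{1/n}$\textit{ and }$\rho _{n}^{+}(C)^{1/n}$\textit{ both converge to }$\frac{1}{2}$.\smallskip

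\textbf{Proof} Theorem 4.1 gives the upper bound. As $C$ is not a polynomial, $c=\int_{[\lambda _{0},\infty )}\lambda ^{-\nu }\mu (d\lambda )$ is positive for some $\lambda _{0}>0$. Choose $a=(\log n)/\lambda _{0}$. Since $|A(a)|=|d_{n}C(a1_{N})|$, equation (\ref{lap}) gives $|A(a)|\geq c(1-\frac{1}{n})^{n}\geq c/4$. Next $C^{(\nu )}$ is bounded on $[1,\infty )$, so $D(t)=O(t^{\nu })$ and $E_{0}(a)+E_{1}(a)=O(2^{n}(n\log n)^{\nu })$. Apply Lemma 3.2. $\blacksquare $

\section{Power costs}

Here $C(t)=t^{p}$ with $p>1$, so $D(t)=(p-1)t^{p}$. If $p$ is an integer and $n>p$, the rule of order $p+1$ is exactly balanced. We assume in this section that $p$ is not an integer, and set
\begin{equation*}
\beta _{n}(p)=\frac{2^{p-n}\,n^{1-p}}{|\Gamma (2-p)|\,(\log n)^{p}}
\end{equation*}

The parity rule has the right exponential rate. To reach the optimum we remove the orders near both ends and keep both parities. For large $n$ put $q=\lfloor \log n\rfloor $. The \textit{central rule} is the mixture in which the order is $q$ plus the number of heads in $n-2q$ tosses of a fair coin. Its weights do not depend on $p$.\smallskip

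\textbf{Theorem 5.1} \textit{As }$n$\textit{ grows, }$\rho _{n}(t^{p})\sim \beta _{n}(p)$\textit{ and }$\rho _{n}^{+}(t^{p})\sim 2\beta _{n}(p)$\textit{. The central rule attains the first value asymptotically, and a convex combination of the central and pivotal rules attains the second. Both rules are fair.}\smallskip

The main step is the following bound. It does not involve the largest demand, which is what allows us to remove the deficit.\smallskip

\textbf{Lemma 5.1} \textit{There is a sequence }$\varepsilon _{n}\sim \beta _{n}(p)$\textit{ such that, for large }$n$\textit{, the central rule satisfies }$|\Delta ^{w}(x)|\leq \varepsilon _{n}D(\tau (x))$\textit{ for all }$x\in \mathbb{R}_{+}^{N}$.

\textbf{Proof} in Section 9.2.\smallskip

\textbf{Proof of Theorem 5.1} \textit{Upper bounds.} The central rule is fair because $w_{n}=0$, and its ratio is at most $\varepsilon _{n}$. Combine it with the pivotal rule in the proportions $1$ to $\varepsilon _{n}$. The new imbalance is $(\Delta ^{w}(x)+\varepsilon _{n}\sigma (x))/(1+\varepsilon _{n})$. By Lemmas 3.3 and 5.1 it lies between $0$ and $2\varepsilon _{n}D(x_{N})$.

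\textit{Lower bounds.} With $\nu =\lceil p\rceil $ we have $C^{(\nu )}(t)=\Gamma (\nu -p)t^{p-\nu }/|\Gamma (-p)|$, so
\begin{equation}
\lambda ^{-\nu }\mu (d\lambda )=\frac{\lambda ^{-p-1}}{|\Gamma (-p)|}\,d\lambda  \label{mu}
\end{equation}
Let $T$ be the largest of $n$ independent standard exponential variables. Its mean is $H_{n}=\sum_{1}^{n}\frac{1}{k}$. By (\ref{lap}), (\ref{mu}) and Jensen's inequality,
\begin{equation}
|A(1)|=\frac{1}{|\Gamma (-p)|}\int_{0}^{\infty }\lambda ^{-p-1}\Pr (T\leq \lambda )\,d\lambda =\frac{\mathbb{E}[T^{-p}]}{p|\Gamma (-p)|}\geq \frac{p-1}{|\Gamma (2-p)|H_{n}^{p}}  \label{low}
\end{equation}
where we used $\Gamma (2-p)=p(p-1)\Gamma (-p)$.

A uniform subset of $N$ of given parity is obtained by tossing a fair coin for $n-1$ agents and adjusting with the last one. Its size divided by $n$ converges to $\frac{1}{2}$ in probability, and is at most $1$. So $E_{0}(1)$ and $E_{1}(1)$ are both asymptotic to $(p-1)2^{n-1}(n/2)^{p}$. Lemma 3.2 now gives both lower bounds. $\blacksquare $\smallskip

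At the profile $1_{N}$ the residual* rule has $|\Delta |=(n-1)|A(1)|$. By (\ref{low}) its ratio is at least $(n-1)/(|\Gamma (2-p)|(nH_{n})^{p})$, which is asymptotically $2^{n-p}$ times the optimum. This inequality and Theorem 4.1 give the two figures quoted in Section 1.\smallskip

\textbf{Example 5.1} \textit{Strategyproof provision of a public good}

Agent $i$ values $g$ units of a public good at $\theta _{i}g$, where $\theta _{i}\geq 0$ is private information. They cost $g^{p^{\prime }}/p^{\prime }$, where $p^{\prime }=\frac{p}{p-1}$. The efficient surplus is $\mathcal{S}(\theta )=\theta _{N}^{p}/p$. The efficient and strategyproof mechanisms are the Groves mechanisms (\cite{Ho}), which leave agent $i$ the net utility $\mathcal{S}(\theta )-h_{i}(\theta _{-i})$.

Their budget surplus $\sum_{N}h_{i}(\theta _{-i})-(n-1)\mathcal{S}(\theta )$ is the opposite of (\ref{imb}) for $C(t)=t^{p}/p$, and then $D(\theta _{N})=(p-1)\mathcal{S}(\theta )$. So the optimal worst case ratio of the imbalance to the efficient surplus is $(p-1)\rho _{n}(t^{p})\sim (p-1)\beta _{n}(p)$. In this model, efficiency, dominant strategies and budget balance are incompatible only by an exponentially small margin.

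\section{Exact budget balance}

Suppose that no residual claimant is available. The \textit{refunded parity rule} charges $\widehat{y}_{i}(x)=y_{i}(x)-\frac{1}{n}\Delta (x)$, where $y_{i}$ and $\Delta $ come from the parity rule. It is exactly balanced, and it is fair because $\Delta \geq 0$. The refund distorts incentives, but very little.\smallskip

\textbf{Theorem 6.1} \textit{Fix }$C(t)=t^{p}$\textit{ with }$p>1$\textit{, and }$n\geq \nu =\lceil p\rceil $\textit{. At every profile of utilities the refunded parity rule has a Nash equilibrium. In each equilibrium the payoffs of the agents add up to at least}
\begin{equation*}
\left( 1-\frac{2p}{(p-1)B(n,\nu )}\right) \mathcal{S}(U)
\end{equation*}

\textbf{Proof} in Section 9.3.\smallskip

For twenty users and $p=\frac{3}{2}$ the loss is below $0.0012\%$. The contrast with the serial rule comes with a qualification. Serial shares are never negative, whereas our rules, like the residual* one, may pay cash to an agent with a small demand.

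\section{Other convex costs}

\subsection{Bounded elasticity}

We now assume nothing about derivatives beyond the second. Since $D^{\prime }(t)=tC^{\prime \prime }(t)$, the next condition says that the elasticity of $D$ is at most $\kappa $. For a power cost this elasticity is $p$.\smallskip

\textbf{Theorem 7.1} $i)$ \textit{If the cost }$C$\textit{ is twice continuously differentiable on }$(0,\infty )$\textit{ and }$t^{2}C^{\prime \prime }(t)\leq \kappa D(t)$\textit{ for all }$t>0$\textit{, the rule of order }$2$\textit{ is fair, has no deficit, and its ratio is at most }$(4\kappa +6)/n$.

\noindent $ii)$ \textit{There is such a cost, with }$\kappa =6$\textit{, for which }$\rho _{n}(C)\geq \frac{1}{8n}$\textit{ for all }$n\geq 3$.

\textbf{Proof} in Section 9.4.\smallskip

The cost in statement $ii)$ is analytic, and for this cost the ratio of the residual* rule grows exponentially with $n$.

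\subsection{Totally monotone costs}

A cost is \textit{totally monotone} if $C(t)=\sum_{k\geq 1}c_{k}t^{k}$ for all $t\geq 0$, with all $c_{k}\geq 0$. In this class the constant in Moulin's bound $2/\log n$ can be halved asymptotically, and then no rule improves on his.\smallskip

\textbf{Theorem 7.2} \textit{The ratio of the residual* rule is at most }$(1+o(1))/\log n$\textit{, uniformly over totally monotone costs. For }$C(t)=e^{t}-1$\textit{ we have }$\rho _{n}(C)\sim \rho _{n}^{+}(C)\sim 1/\log n$.

\textbf{Proof} in Section 9.5.

\section{Some open questions}

\noindent \textbf{Q1} \textit{Power costs with a fixed number of users}

Theorem 5.1 says that the cube bound of Lemma 3.2 is asymptotically exact for power costs. We do not know if it equals $\rho _{n}(t^{p})$ for every $n$.\smallskip

\noindent \textbf{Q2} \textit{A converse to Theorem 6.1}

Must the efficiency loss of an exactly balanced rule be at least $2^{-n+o(n)}$ when $p$ is not an integer? The cube bound does not apply directly, because such a rule need not be a residual one.\smallskip

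\noindent \textbf{Q3} \textit{Finite capacity}

The delay cost $t/(1-t)$ of a queue is only defined for $t<1$, so our large cubes are not available. What is its optimal rate?

\section{Appendix: missing proofs}

\subsection{Lemma 4.2}

\textit{Statement }$i)$ Replace first $f$ by $f(b+\cdot )$ with $b>0$. This function is smooth on $\mathbb{R}_{+}$, and its measure is $e^{-\lambda b}\mu (d\lambda )$. For a smooth function and $|S|=k$ we have
\begin{equation}
\delta _{S}f(z)=\int_{\prod_{i\in S}[0,z_{i}]}f^{(k)}(z_{M\setminus S}+s_{S})\,ds  \label{box}
\end{equation}
which is non negative if $k\leq \nu $. If $k\geq \nu $, substitute $f^{(k)}(t)=(-1)^{k-\nu }\int \lambda ^{k-\nu }e^{-\lambda t}\mu (d\lambda )$ and integrate in $s$ first:
\begin{equation*}
\delta _{S}f(z)=(-1)^{k-\nu }\int \lambda ^{-\nu }\prod_{i\in S}(1-e^{-\lambda z_{i}})\prod_{i\in M\setminus S}e^{-\lambda z_{i}}\,\mu (d\lambda )
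\end{equation*}
Summing over $S$ gives (\ref{lap}). Now let $b$ decrease to $0$, using continuity on the left and monotone convergence on the right.\smallskip

\textit{Statements }$ii)$\textit{ and }$iii)$ Take independent Poisson variables $X_{i}$ with means $\lambda z_{i}$, and let $K_{\lambda }$ count those that are positive. Then $K_{\lambda }\geq \nu $ implies $\sum_{M}X_{i}\geq \nu $. Similarly $K_{\lambda }>\nu $ implies that the sum without one agent of largest demand is at least $\nu $. These two sums are Poisson, with means $\lambda z_{M}$ and $\lambda \tau (z)$.

A Poisson variable with mean $\lambda t$ is at least $\nu $ with probability $\int_{0}^{t}\lambda ^{\nu }s^{\nu -1}e^{-\lambda s}ds/(\nu -1)!$. Define
\begin{equation*}
\Phi (t)=\int_{0}^{t}\frac{s^{\nu -1}}{(\nu -1)!}f^{(\nu )}(s)\,ds
\end{equation*}
By (\ref{lap}) and Tonelli's theorem,
\begin{equation*}
\sum_{k\geq \nu }\binom{\ell }{k}|d_{k}f(z)|\leq \Phi (z_{M}),\qquad \sum_{k>\nu }\binom{\ell }{k}|d_{k}f(z)|\leq \Phi (\tau (z))
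\end{equation*}

It remains to bound $\Phi $. For $1\leq j\leq \nu $ we have $f^{(j)}(s)\geq s^{\nu -j}f^{(\nu )}(s)/(\nu -j)!$. This follows by downward induction on $j$, because $f^{(j)}(s)\geq \int_{0}^{s}f^{(j+1)}$ for $j<\nu $, and $f^{(\nu )}$ decreases weakly. The case $j=1$ gives $\Phi (t)\leq \int_{0}^{t}f^{\prime }\leq f(t)$. For a cost, the case $j=2$ gives $(\nu -1)\Phi (t)\leq \int_{0}^{t}sC^{\prime \prime }(s)ds=D(t)$. $\blacksquare $

\subsection{Lemma 5.1}

Fix $x$, and say that agent $n$ has a largest demand. Take $n$ large enough that $2p+2\leq q<n/2$. We set $\ell =n-1$ and $j=q-1$, and for $\lambda >0$
\begin{equation*}
u_{i}=e^{-\lambda x_{i}},\qquad v_{i}=1-u_{i},\qquad s=\frac{1}{\ell }\sum_{i<n}v_{i},\qquad V=\sum_{i<n}u_{i}v_{i}
\end{equation*}

\textit{Step 1: a product formula.} All orders in the central rule exceed $\lceil p\rceil $. By Lemma 4.1, (\ref{lap}) and (\ref{mu}),
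\begin{equation}
|\Delta ^{w}(x)|\leq \frac{n-1}{|\Gamma (-p)|}\int_{0}^{\infty }\lambda ^{-p-1}|G(\lambda )|\,d\lambda ,\quad \text{where }G(\lambda )=\mathbb{E}\Big[\prod_{i\in S}(-v_{i})\prod_{i\notin S}u_{i}\Big]  \label{G}
\end{equation}
Here $S$ is a random subset of $N$, of which the size has the distribution $w$, and which is uniform given its size.

We can draw $S$ as follows. Choose uniformly two disjoint sets $I,J$ of size $q$. Put $I$ in $S$, leave $J$ out, and toss a fair coin for every other agent. Therefore
\begin{equation*}
G(\lambda )=2^{2q-n}\,\mathbb{E}\Big[\prod_{i\in I}(-v_{i})\prod_{i\in J}u_{i}\prod_{i\notin I\cup J}(u_{i}-v_{i})\Big]
\end{equation*}

\textit{Step 2: a bound on }$G$. We have $|u_{i}-v_{i}|=\sqrt{1-4u_{i}v_{i}}\leq e^{-2u_{i}v_{i}}$ and $u_{i}v_{i}\leq \frac{1}{4}$. So the last product is at most $\min \{1,e^{q-2V}\}$ in absolute value.

Next sum $\prod v_{i}$ over all ordered $q$-tuples of distinct agents. Separating the tuples that contain agent $n$, we see that the sum is at most $(\ell s)^{j}(\ell s+q)$. The same sum for the $u_{i}$ is at most $(\ell (1-s))^{j}(\ell (1-s)+q)$. The product of these two bounds is at most $4^{-q}(n+2q)^{2q}(4s(1-s))^{j}$. There are at least $(n-2q)^{2q}$ ordered $2q$-tuples of distinct agents. Hence
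\begin{equation}
|G(\lambda )|\leq 2^{-n}\Big(\frac{n+2q}{n-2q}\Big)^{2q}\varphi (\lambda ),\quad \text{where }\varphi (\lambda )=(4s(1-s))^{j}\min \{1,e^{q-2V}\}  \label{phi}
\end{equation}
The middle factor converges to $1$, because $q^{2}=o(n)$.

If $\tau (x)=0$ then $s=0$, so $\Delta ^{w}(x)=0$. Otherwise, both sides of the desired inequality being homogeneous of degree $p$, we assume $\tau (x)=\ell $. Then $s\leq \lambda $.\smallskip

\textit{Step 3: a separable bound on }$s$. Set $\Lambda =\log \ell $ and $L=\Lambda -3\log \Lambda $, so that $L\sim \log n$. For every $i$,
\begin{equation*}
v_{i}\leq \frac{\lambda x_{i}}{L}+e^{L}u_{i}v_{i}
\end{equation*}
Indeed the first term is at least $1$ if $\lambda x_{i}\geq L$, and otherwise $e^{L}u_{i}\geq 1$. Averaging over $i<n$ gives $s\leq \lambda /L+V/\Lambda ^{3}$. In particular
\begin{equation}
V\leq \Lambda ^{2}\Longrightarrow s\leq \frac{\lambda +1}{L}  \label{sep}
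\end{equation}

\textit{Step 4: the integral of }$\varphi $. For $\alpha ,\eta >0$, direct integration gives
\begin{equation*}
\int_{0}^{\infty }\lambda ^{-p-1}\min \{\alpha \lambda ,\eta \}^{j}d\lambda =\alpha ^{p}\eta ^{j-p}\Big(\frac{1}{j-p}+\frac{1}{p}\Big)\leq 2\alpha ^{p}\eta ^{j-p}
\end{equation*}
Fix $\gamma \in (0,\frac{1}{2})$, and take $n$ so large that $q\leq \Lambda ^{2}$ and $\gamma L>2$. We bound $\int \lambda ^{-p-1}\varphi (\lambda )d\lambda $ on four sets that cover $(0,\infty )$.

Case 1: $V>\Lambda ^{2}$. Then $\varphi \leq e^{-\Lambda ^{2}}\min \{4\lambda ,1\}^{j}$, and this set contributes at most $2\cdot 4^{p}e^{-\Lambda ^{2}}$.

Case 2: $V\leq \Lambda ^{2}$ and $\lambda \leq 1$. By (\ref{sep}), $\varphi \leq \min \{4\lambda ,8/L\}^{j}$. This set contributes at most $2\cdot 4^{p}(8/L)^{j-p}$.

Case 3: $V\leq \Lambda ^{2}$ and $1<\lambda \leq \gamma L-1$. By (\ref{sep}), $s\leq \min \{2\lambda /L,\gamma \}$, so $\varphi \leq \min \{8\lambda /L,4\gamma (1-\gamma )\}^{j}$. This set contributes at most $2(8/L)^{p}(4\gamma (1-\gamma ))^{j-p}$.

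Case 4: $\lambda >\gamma L-1$. As $\varphi \leq 1$, this set contributes at most $(\gamma L-1)^{-p}/p$.

None of these bounds depends on $x$. The first three are $o(L^{-p})$, because $j$ goes to infinity and $4\gamma (1-\gamma )<1$. Since $\gamma $ can be arbitrarily close to $\frac{1}{2}$, we have, uniformly in $x$,
\begin{equation*}
\int_{0}^{\infty }\lambda ^{-p-1}\varphi (\lambda )\,d\lambda \leq \frac{1+o(1)}{p}\Big(\frac{2}{\log n}\Big)^{p}
\end{equation*}
Combine this with (\ref{G}), (\ref{phi}) and $D(\tau (x))=(p-1)(n-1)^{p}$:
\begin{equation*}
\frac{|\Delta ^{w}(x)|}{D(\tau (x))}\leq (1+o(1))\frac{2^{p-n}(n-1)^{1-p}}{p(p-1)|\Gamma (-p)|(\log n)^{p}}\sim \beta _{n}(p)\qquad \blacksquare
\end{equation*}

\subsection{Theorem 6.1}

\textit{Step 1: existence.} Agent $i$'s payoff differs from
\begin{equation*}
P(x)=\sum_{j\in N}U_{j}(x_{j})-x_{N}^{p}+\frac{1}{n}\Delta (x)
\end{equation*}
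by a function of $x_{-i}$. Since $p\leq \nu $ and $B\geq 1$, Theorem 4.1 gives $\Delta (x)\leq (n-1)x_{N}^{p}$. So $P(x)\leq \sum_{N}U_{j}(x_{j})-\frac{1}{n}x_{N}^{p}$. Concave utilities grow at most linearly, hence the continuous function $P$ reaches its maximum. Any maximiser is an equilibrium.\smallskip

\textit{Step 2: marginal prices.} Set $f=C^{\prime }(x_{i}+\cdot )$. By (\ref{der}),
\begin{equation*}
\binom{n}{m}\partial _{i}d_{m}C(x)=\binom{n-1}{m-1}d_{m-1}f(x_{-i})+\binom{n-1}{m}d_{m}f(x_{-i})
\end{equation*}
When we sum as in (\ref{par}), each order from $\nu -1$ to $n-1$ appears once. As $f$ alternates from $\nu -1$, Lemma 4.2 $ii)$ gives $|\partial _{i}\Delta (x)|\leq \frac{n-1}{B}C^{\prime }(x_{N})$. So, with $\varepsilon =1/B$, the marginal price $b_{i}=\partial _{i}\widehat{y}_{i}(x)$ satisfies
\begin{equation*}
(1-\varepsilon )C^{\prime }(x_{N})\leq b_{i}\leq (1+\varepsilon )C^{\prime }(x_{N})
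\end{equation*}

\textit{Step 3: surplus.} Let $x$ be an equilibrium and $t=x_{N}$. For $\xi \geq 0$ and $0<\theta \leq 1$, concavity and the equilibrium property imply
\begin{equation*}
\theta (U_{i}(\xi )-U_{i}(x_{i}))\leq \widehat{y}_{i}(x_{i}+\theta (\xi -x_{i}),x_{-i})-\widehat{y}_{i}(x)
\end{equation*}
Dividing by $\theta $ and letting it vanish gives $U_{i}(\xi )\leq U_{i}(x_{i})+b_{i}(\xi -x_{i})$. Taking $\xi =0$ shows that $R=\sum_{N}(U_{i}(x_{i})-b_{i}x_{i})$ is non negative. With $p^{\prime }=\frac{p}{p-1}$, it also follows that
\begin{equation*}
\mathcal{S}(U)\leq R+\max_{T\geq 0}\{(1+\varepsilon )pt^{p-1}T-T^{p}\}=R+(1+\varepsilon )^{p^{\prime }}D(t)
\end{equation*}
By budget balance, the payoffs add up to
\begin{equation*}
R+\sum_{N}b_{i}x_{i}-t^{p}\geq R+(1-\varepsilon p^{\prime })D(t)
\end{equation*}
If $\varepsilon p^{\prime }\leq 1$, the claim follows from $(1-\varepsilon p^{\prime })(1+\varepsilon )^{-p^{\prime }}\geq (1-\varepsilon p^{\prime })^{2}\geq 1-2\varepsilon p^{\prime }$. Otherwise it holds because equilibrium payoffs are non negative, by Voluntary Participation. $\blacksquare $

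\subsection{Theorem 7.1}

\textit{Statement }$i)$ Voluntary Participation follows from (\ref{two}) and Lemma 3.3. Ranking follows from (\ref{derh}), as $C^{\prime }$ is non negative and weakly increasing.

Fix $x$ with $t=x_{N}>0$. By Lemma 4.1 and (\ref{box}),
\begin{equation*}
\Delta (x)=\frac{2}{n}\sum_{i<j}\int_{0}^{t}\psi _{ij}(\theta )C^{\prime \prime }(\theta )\,d\theta ,\quad \text{where }\psi _{ij}(\theta )=(\min \{x_{i},x_{j},t-\theta ,\theta -t+x_{i}+x_{j}\})_{+}
\end{equation*}
and $z_{+}=\max \{z,0\}$. In particular $\Delta \geq 0$. Note that $\int_{0}^{t}\psi _{ij}=x_{i}x_{j}$.

On $[t/2,t]$ we have $C^{\prime \prime }\leq 4\kappa D(t)/t^{2}$. As $\sum_{i<j}x_{i}x_{j}\leq t^{2}/2$, this interval contributes at most $2\kappa D(t)$ to the sum of the integrals.

Take next $\theta <t/2$. If $\psi _{ij}(\theta )>0$ then $x_{i}+x_{j}>t/2$, so one of the two demands exceeds $t/4$. At most three demands do. Moreover $\sum_{j\neq i}\psi _{ij}(\theta )\leq \theta $ for each $i$. If $x_{N\setminus i}\leq \theta $ this follows from $\psi _{ij}\leq x_{j}$. Otherwise $c=x_{N\setminus i}-\theta $ is positive, and
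\begin{equation*}
\sum_{j\neq i}\psi _{ij}(\theta )\leq \sum_{j\neq i}(x_{j}-c)_{+}\leq (x_{N\setminus i}-c)_{+}=\theta
\end{equation*}
So $[0,t/2]$ contributes at most $\int_{0}^{t/2}3\theta C^{\prime \prime }(\theta )d\theta \leq 3D(t)$. Altogether $\Delta (x)\leq (4\kappa +6)D(t)/n$.\smallskip

\textit{Statement }$ii)$ Choose $C(t)=\frac{1}{2}t^{2}+\frac{1}{2\pi ^{2}}(1-\cos \pi t)$. Then $\frac{1}{2}\leq C^{\prime \prime }\leq \frac{3}{2}$, so $\frac{1}{4}t^{2}\leq D(t)\leq \frac{3}{4}t^{2}$ and we can take $\kappa =6$. For $n\geq 3$ the polynomial part of $C$ cancels in $A(1)$, and $|A(1)|=2^{n-1}/\pi ^{2}$. Also $E_{0}(1)+E_{1}(1)\leq \frac{3}{16}2^{n}n(n+1)$. Lemma 3.2 gives
\begin{equation*}
\rho _{n}(C)\geq \frac{8(n-1)}{3\pi ^{2}n(n+1)}\geq \frac{4}{3\pi ^{2}n}>\frac{1}{8n}
\end{equation*}
The profile $1_{N}$ shows that the ratio of the residual* rule is at least $(n-1)2^{n+1}/(3\pi ^{2}n^{2})$. $\blacksquare $

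\subsection{Theorem 7.2}

All differences of $C$ and of $C^{\prime }(b+\cdot )$ are non negative by (\ref{box}). So the residual* rule has no deficit, and it is fair by (\ref{two}) and (\ref{derh}).

Fix $x$ with $t=x_{N}>0$. Let $P_{k}$ be the probability that every agent appears in $k$ independent draws, when each draw picks $i$ with probability $x_{i}/t$. By inclusion and exclusion, $\delta _{N}C(x)=\sum_{k\geq n}c_{k}t^{k}P_{k}$. As $D(t)=\sum_{k}(k-1)c_{k}t^{k}$, and $\frac{n-1}{k-1}\leq \frac{n}{k}$ for $k\geq n$, it is enough to bound $nP_{k}/k$ for $k\geq n$.

If $k\geq n(\log n-\log \log n)$, this is at most $1/(\log n-\log \log n)$. For smaller $k$, let $X$ be Poisson with mean $k$. By the central limit theorem $\Pr (X\geq k)\geq c$ for some absolute constant $c>0$. Since $P_{k}$ increases with $k$,
\begin{equation*}
cP_{k}\leq \mathbb{E}[P_{X}]=\prod_{i}(1-e^{-kx_{i}/t})\leq \exp \Big(-\sum_{i}e^{-kx_{i}/t}\Big)\leq \exp (-ne^{-k/n})\leq \frac{1}{n}
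\end{equation*}
So $nP_{k}/k\leq 1/(cn)$, and the first statement follows.

For $C(t)=e^{t}-1$ we have $|A(a)|=(e^{a}-1)^{n}$. From $D(t)\leq te^{t}$ we get $E_{0}(a)+E_{1}(a)\leq na(e^{a}+1)^{n}$. With $a=\log (n\log n)$, Lemma 3.2 gives
\begin{equation*}
\rho _{n}(C)\geq \frac{n-1}{na}\Big(1-\frac{2}{e^{a}+1}\Big)^{n}\geq \frac{n-1}{na}\Big(1-\frac{2}{\log n}\Big)\sim \frac{1}{\log n}\qquad \blacksquare
\end{equation*}

\begin{thebibliography}{99}
\bibitem{Ba} M. J. Bailey, The demand revealing process: to distribute the surplus, \textit{Public Choice} 91 (1997).

\bibitem{BC} C. Bevi\'{a} and L. Corch\'{o}n, Cooperative production and efficiency, \textit{Mathematical Social Sciences} 57 (2009).

\bibitem{Ca} R. Cavallo, Optimal decision-making with minimal waste: strategyproof redistribution of VCG payments, \textit{Proceedings of AAMAS} (2006).

\bibitem{Eg} M. Egozcue, Efficiency and fairness in cost sharing: resolving Moulin's conjectures, arXiv:2612.26455 (2026).

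\bibitem{GL} T. Groves and M. Loeb, Incentives and public inputs, \textit{Journal of Public Economics} 4 (1975).

\bibitem{GN} S. Gujar and Y. Narahari, Redistribution mechanisms for assignment of heterogeneous objects, \textit{Journal of Artificial Intelligence Research} 41 (2011).

\bibitem{GC} M. Guo and V. Conitzer, Worst-case optimal redistribution of VCG payments in multi-unit auctions, \textit{Games and Economic Behavior} 67 (2009).

\bibitem{Ho} B. Holmstr\"{o}m, Groves' scheme on restricted domains, \textit{Econometrica} 47 (1979).

\bibitem{LM} J.-J. Laffont and E. Maskin, A differential approach to dominant strategy mechanisms, \textit{Econometrica} 48 (1980).

\bibitem{LT} L. Liu and G. Tian, A characterization of the existence of optimal dominant strategy mechanisms, \textit{Review of Economic Design} 4 (1999).

\bibitem{M08} H. Moulin, The price of anarchy of serial, average and incremental cost sharing, \textit{Economic Theory} 36 (2008), 379--405.

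\bibitem{M09} H. Moulin, Almost budget-balanced VCG mechanisms to assign multiple objects, \textit{Journal of Economic Theory} 144 (2009).

\bibitem{M10} H. Moulin, An efficient and almost budget balanced cost sharing method, \textit{Games and Economic Behavior} 70 (2010), 107--131.

\bibitem{MS} H. Moulin and S. Shenker, Serial cost sharing, \textit{Econometrica} 60 (1992).

\bibitem{RS} T. J. Rivlin and R. J. Sibner, The degree of approximation of certain functions of two variables by a sum of functions of one variable, \textit{American Mathematical Monthly} 72 (1965).

\bibitem{Sen} A. K. Sen, Labour allocation in a cooperative enterprise, \textit{Review of Economic Studies} 33 (1966).

\bibitem{Wa} M. Walker, On the nonexistence of a dominant strategy mechanism for making optimal public decisions, \textit{Econometrica} 48 (1980).

\bibitem{Wi} D. V. Widder, \textit{The Laplace Transform}, Princeton University Press (1941), Chapter IV.
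\end{thebibliography}

\end{document}
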